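\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\HH}{\mathsf{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\eu}{eu}

\title{Cylinders in singular del Pezzo varieties and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension $n\geqslant 3$, we classify the del Pezzo varieties with simple (ADE) singularities that contain an anticanonical polar cylinder. We also prove that a hypersurface of degree at least $4$ with simple singularities never contains a polar cylinder. Both results come from an obstruction to $\Ga$-actions on a weighted homogeneous hypersurface $f=0$. The obstruction is governed by the log canonical threshold of the ideal $(f)+J_f^2$, and it allows singular loci of positive dimension.
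\end{abstract}

\maketitle

The ground field is $\C$.

\section{Introduction}

To a normal projective variety $X$ and an ample Cartier divisor $H$ one attaches the affine cone
$$
\hat X=\mathrm{Spec}\bigoplus_{k\geqslant 0}H^0\left(X,\mathcal{O}_X(kH)\right).
$$
Whether $\hat X$ carries an action of the additive group can be read off from the open subsets of $X$.

\begin{definition}
An open subset $U\subset X$ is an \emph{$H$-polar cylinder} if $U\cong B\times\A^1$ for an affine variety $B$, and $X\setminus U$ is the support of an effective $\Q$-divisor $D\sim_\Q H$.
\end{definition}

\begin{lemma}\label{lemma:KPZ}
There is a nontrivial $\Ga$-action on $\hat X$ precisely when $X$ has an $H$-polar cylinder.
\end{lemma}
\begin{proof}
See \cite[Corollary~3.2]{KPZ13}.
\end{proof}

A central problem of the subject is to describe the Fano varieties without anticanonical polar cylinders \cite[\S1]{CPPZ}. For Gorenstein del Pezzo surfaces it was solved by Cheltsov, Park and Won, following work of Kishimoto, Prokhorov and Zaidenberg.

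\begin{theorem}\label{theorem:CPW}
The du Val del Pezzo surfaces without anticanonical polar cylinders are the smooth cubics, the surfaces of degree $2$ with at worst $\mathrm{A}_1$ points, and the surfaces of degree $1$ with at worst $\mathrm{A}_1$, $\mathrm{A}_2$, $\mathrm{A}_3$, $\mathrm{D}_4$ points.
\end{theorem}
\begin{proof}
See \cite{KPZ11,KPZ14,CPW1} for smooth surfaces and \cite[Theorem~1.5]{CPW2} in general.
\end{proof}

The proof studies the base point of a pencil of curves and is specific to surfaces. In higher dimensions, cylinders are usually excluded either by birational arguments, such as irrationality of a threefold, or by the inequality $\alpha(X)\geqslant 1$; see the surveys \cite{CPPZ,DKKW}. The first method says nothing about rational varieties, and singular Fano varieties are often rational. The second never applies when the Fano index exceeds one.

In this article we prove the counterpart of Theorem~\ref{theorem:CPW} in all higher dimensions. A \emph{del Pezzo variety} of dimension $n\geqslant3$ is a terminal projective variety $X$ with $-K_X\sim(n-1)H$ for an ample Cartier divisor $H$. Its degree is $H^n$. An $n$-dimensional singularity is \emph{simple} if it is given analytically by
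$$
y_1^2+\cdots+y_{n-1}^2+g(y_n,y_{n+1})=0,
$$
where $g$ defines a plane curve singularity of type $\mathrm{A}$, $\mathrm{D}$ or $\mathrm{E}$. For $n=2$ these are the du Val singularities.

\begin{theorem}\label{theorem:main}
Let $X$ be a del Pezzo variety of dimension $n\geqslant 3$ with at most simple singularities.
\begin{itemize}
\item[I.] There is no $(-K_X)$-polar cylinder in the following cases:
\begin{enumerate}
\item $H^n=1$;
\item $H^n=2$ and $n\geqslant 4$;
\item $H^n=2$, $n=3$, and every singular point is of type $\mathrm{A}$;
\item $H^n=3$ and $X$ is smooth.
\end{enumerate}
\item[II.] In all other cases $X$ contains a $(-K_X)$-polar cylinder.
\end{itemize}
\end{theorem}

The method is not limited to del Pezzo varieties or to isolated singularities. Until the end of Section~\ref{section:absence} we use the following notation.

\medskip
\noindent\textbf{Setting.} The polynomial $f\in\C[z_1,\ldots,z_r]$ is irreducible and weighted homogeneous of degree $d\geqslant3$, with positive integral weights $a_1,\ldots,a_r<d$. We put $V=\{f=0\}\subset\A^r$ and assume that the weighted $\C^*$-action on $V\setminus\{0\}$ is free. This is automatic when all weights are $1$. Let $J_f$ be the ideal of the partial derivatives of $f$, and put
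$$
\iota=a_1+\cdots+a_r-d,\qquad \lambda=\mathrm{lct}\left(\A^r\setminus\{0\},\ (f)+J_f^2\right).
$$

The threshold $\lambda$ depends only on the singularities of $X=(V\setminus\{0\})/\C^*$, and it is infinite if $X$ is smooth. It was studied by Cluckers, Koll\'ar and Musta\c{t}\u{a} \cite{CKM}, who proved that $\lambda>1$ if and only if the singularities are rational.

\begin{theorem}\label{theorem:lct}
If $\lambda\geqslant 1$ and $(d-2)(\lambda-1)>\iota$, then $V$ admits no nontrivial $\Ga$-action.
\end{theorem}

For a hypersurface of degree $d$ in $\PP^{n+1}$, the second inequality reads $\lambda>n/(d-2)$.

\begin{corollary}\label{corollary:hypersurfaces}
Let $X\subset\PP^{n+1}$, $n\geqslant2$, be an irreducible hypersurface of degree $d\geqslant3$.
\begin{enumerate}
\item Suppose that $X$ has at most simple singularities. Then its affine cone admits a nontrivial $\Ga$-action if and only if $X$ is a singular cubic.
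\item Suppose that at each singular point the Hessian of a local equation has rank at least $2$ and greater than $2n/(d-2)$. Then the affine cone admits no nontrivial $\Ga$-action.
\end{enumerate}
\end{corollary}

Nothing is assumed about the number or the position of the singular points. For example, the Burkhardt quartic and the Kummer double solids have no anticanonical polar cylinders, although they are rational. For $n\geqslant4$, a hypersurface with isolated singularities has class group $\mathbb{Z}$. Hence a hypersurface of dimension and degree at least $4$ with simple singularities contains no cylinder at all.

The obstruction is a parity argument. Consider the polynomial curves on $V$ through a general point, together with the action $t\mapsto\tau t$ on their parameter. A $\Ga$-action produces a cycle of asymptotic conditions at $t=\infty$ that is satisfied, up to rescaling, by exactly one such curve. We prove that this count must be even. The factor $2$ arises from deforming the equation $f(\gamma)=0$ to $f(\gamma)=c_1t+c_2t^2$. Multiple covers could cancel this factor, and we control them by an induction that halves the degree. The threshold $\lambda$ bounds the dimension of the locus where the deformation may fail to be trivial.

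The tools are classical: Hensel's lemma for jets as in \cite{DL,CKM}, Musta\c{t}\u{a}'s formula \cite{Mu}, and localisation at a subgroup of order two \cite{Hs}. Spaces of polynomial curves with the rotation action are familiar from Givental's work \cite{Gi}. The constructions in Section~\ref{section:construction} adapt the projections of \cite[\S4.1]{CPW2}. For smooth threefolds and fourfolds of degrees $4$ and $5$, cylinders were found in \cite{KPZ11,PZ}.

\section{Preliminaries}

\subsection{Singularities and jets}

\begin{lemma}\label{lemma:lambda}
If $X$ has dimension $n$ and simple singularities, then $\lambda>n/2$. If the Hessian has rank at least $k$ at every singular point, then $\lambda\geqslant k/2$.
\end{lemma}
\begin{proof}
In the first case the ideal contains $(y_1,\ldots,y_{n-1})^2+(g)$ locally. Thresholds of ideals in separate variables add. Moreover $\mathrm{lct}(g)=\frac12+\frac1h$, where $h$ is the Coxeter number. In the second case $J_f$ contains $k$ members of a system of local coordinates.
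\end{proof}

For $Q\geqslant1$ let $\mathcal{J}_Q$ be the variety of jets $\xi=\xi_0+\xi_1s+\cdots\in(\C[s]/s^Q)^r$ with $\xi_0\neq0$. A subscript $k$ denotes the coefficient of $s^k$. The order of a vector is the least order of its entries. By \cite[Corollary~0.2]{Mu}, for $1\leqslant k\leqslant Q$ we have
\begin{equation}\label{equation:Mustata}
\mathrm{codim}\left\{\xi\in\mathcal{J}_Q\ \middle|\ \ord f(\xi)\geqslant k,\ \ 2\ord\nabla f(\xi)\geqslant k\right\}\geqslant k\lambda.
\end{equation}
We shall use Taylor's formula in the form
\begin{equation}\label{equation:Taylor}
f(\xi+s^j\eta)=f(\xi)+s^j\nabla f(\xi)\cdot\eta+O(s^{2j}).
\end{equation}
It shows that if $\ord\nabla f(\xi)=\nu$, then $f(\xi)$ modulo $s^{2\nu+1}$ depends only on $\xi$ modulo $s^{\nu+1}$. Thus we may define
$$
D_\nu=\left\{\xi\in\mathcal{J}_{\nu+1}\ \middle|\ \ord\nabla f(\xi)=\nu,\ \ord f(\xi)\geqslant2\nu\right\}
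$$
and the regular function $\varphi_\nu(\xi)=f(\xi)_{2\nu}$ on $D_\nu$. We call a composition of Zariski locally trivial bundles of affine spaces a \emph{tower}.

\begin{lemma}\label{lemma:tower}
Let $0\leqslant2\nu<Q$. Truncation and the coefficients $f(\xi)_k$ with $2\nu<k<Q$ define a tower
$$
\left\{\xi\in\mathcal{J}_Q\ \middle|\ \ord\nabla f(\xi)=\nu,\ \ord f(\xi)\geqslant2\nu\right\}\longrightarrow D_\nu\times\A^{Q-2\nu-1}.
$$
If $\nu\geqslant1$, then $\varphi_\nu$ vanishes identically on no component of $D_\nu$.
\end{lemma}
\begin{proof}
For $j>\nu$, formula \eqref{equation:Taylor} gives
$$
f(\xi)_{\nu+j}=\nabla f(\xi)_\nu\cdot\xi_j+\left(\text{a polynomial in }\xi_0,\ldots,\xi_{j-1}\right).
$$
The vector $\nabla f(\xi)_\nu$ is nonzero and depends only on the truncation. So $\xi_{\nu+1},\xi_{\nu+2},\ldots$ can be chosen in turn, each subject either to one nontrivial affine linear equation or to none.

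Let $\nu\geqslant1$. The inequalities $\ord\nabla f\geqslant\nu$ and $\ord f\geqslant2\nu$ are preserved when $\xi_\nu$ varies. The gradient of $\varphi_\nu$ with respect to $\xi_\nu$ is $\nabla f(\xi)_\nu\ne0$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lemma:codim}
Suppose that $\lambda\geqslant1$ and $2\leqslant2\nu\leqslant Q$. The jets $\xi\in\mathcal{J}_Q$ with $f(\xi)=0$ and $\ord\nabla f(\xi)\geqslant\nu$ form a subset of codimension at least $Q+2\nu(\lambda-1)$.
\end{lemma}
\begin{proof}
By \eqref{equation:Mustata}, the part where $2\ord\nabla f\geqslant Q$ has codimension at least $Q\lambda$. By \eqref{equation:Mustata} and Lemma~\ref{lemma:tower}, the part where $\ord\nabla f=\nu'$ with $2\nu\leqslant2\nu'<Q$ has codimension at least $2\nu'\lambda+Q-2\nu'$. Both numbers are at least $Q+2\nu(\lambda-1)$.
\end{proof}

\subsection{Equivariant homology}\label{subsection:homology}

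Put $G=\C^*$, let $T\subset G$ be the unit circle, and let $\mu=\{\pm1\}$. Homology and cohomology have coefficients in the ring $\Lambda=\mathbb{Z}_{(2)}$ of rational numbers with odd denominator. Write $H_T^*(\mathrm{pt})=\Lambda[w]$, where $w$ is the Euler class of the character of weight one. We refer to \cite{EG} and \cite[Chapter~19]{Fu} for equivariant Chow groups, Borel--Moore homology and cycle classes.

Let $L$ be a finite-dimensional $G$-module. Denote by $W$ the sum of its positive weight spaces, by $\gamma\mapsto\gamma_+$ the projection to $W$, and by $L^\circ$ the open set $\{\gamma_+\ne0\}$. Fix a $T$-invariant Hermitian norm on $W$. A closed $G$-invariant algebraic subset $Y\subset L^\circ$ is the product of $\mathbb{R}_{>0}$ with its \emph{link} $\overline Y=Y\cap\{|\gamma_+|=1\}$. We put
$$
\HH^i(Y)=H^i_{c,T}(\overline Y),\qquad \HH_i(Y)=H_i^{BM,T}(Y)=H_{i-1}^{BM,T}(\overline Y).
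$$
A closed irreducible invariant subvariety $Z\subset Y$ has a class $[Z]\in\HH_{2\dim Z}(Y)$.

The Euler class $\eu(W)$ is a positive integer times $w^{\dim W}$. Poincar\'e duality on the unit sphere gives $\HH_*(W\setminus\{0\})=\Lambda[w]/(\eu(W))$. The cap product of classes in $\HH^*(Y)$ and $\HH_*(Y)$ has compact support in $\overline Y$, so it can be pushed forward to this sphere. Dividing by $\eu(W)$, we obtain a $\Lambda[w]$-bilinear pairing
$$
\langle\ ,\ \rangle\colon\HH^*(Y)\times\HH_*(Y)\longrightarrow\mathbb{M}=\Q[w,w^{-1}]/\Lambda[w].
$$
On $\HH^{2i}\times\HH_{2j}$ its values are rational multiples of $w^{i-j}$. It satisfies the projection formula for closed embeddings. It does not change if $L$ is replaced by a submodule containing $Y$, because push-forward from a smaller sphere multiplies by the Euler class of the complement. Note that the elements of $\mathbb{M}$ killed by a power of $w$ form the submodule $\Lambda[w,w^{-1}]/\Lambda[w]$.

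Let $c$ be a regular function of weight $k$ on $Y$, and let $i\colon Y_0\to Y$ be the inclusion of its zero set. The pull-back by $c$ of the Thom class of $0\in\C$ defines Gysin maps
$$
c_!\colon\HH^j(Y_0)\to\HH^{j+2}(Y),\qquad c^!\colon\HH_{j+2}(Y)\to\HH_j(Y_0).
$$
They satisfy
\begin{equation}\label{equation:Gysin}
\langle c_!v,\beta\rangle=\langle v,c^!\beta\rangle,\qquad i^*c_!=kw,\qquad i_*c^!=kw.
\end{equation}
The map $c^!$ commutes with push-forward from closed invariant subsets. On algebraic classes it agrees with the refined Gysin map of Chow groups.

\begin{lemma}\label{lemma:localisation}
\begin{enumerate}
\item The kernel and the cokernel of $\HH_*(Y^\mu)\to\HH_*(Y)$ are killed by a power of $w$.
\item Let $Z\subset Y$ be an invariant subvariety. For some $k$, the class $w^k[Z]$ is a $\Lambda[w]$-linear combination of classes of invariant subvarieties of $Z^\mu$.
\end{enumerate}
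\end{lemma}
\begin{proof}
The set $Y\setminus Y^\mu$ is covered by finitely many open sets, on each of which a coordinate of odd weight is invertible. Odd integers are units in $\Lambda$, so $w$ vanishes on each of these sets. A power of $w$ therefore vanishes on their union, and (1) follows from the long exact sequence.

If $Z\ne Z^\mu$, some coordinate of odd weight $j$ is not identically zero on $Z$. Its divisor expresses $jw[Z]$ through invariant subvarieties of smaller dimension. Induction on the dimension gives (2).
\end{proof}

\begin{lemma}\label{lemma:half-plane}
Suppose that $c$ has weight one, and put $Y^+=Y\cap\{\mathrm{Re}\,c\geqslant0\}$. If the ordinary cohomology group $H_c^{j+1}(Y^+)$ vanishes, then $c_!\colon\HH^{j-2}(Y_0)\to\HH^j(Y)$ is surjective.
\end{lemma}
\begin{proof}
Consider
$$
\Theta=\left\{(\gamma,\theta)\in\overline Y\times T\ \middle|\ \mathrm{Re}\left(\theta^{-1}c(\gamma)\right)\geqslant0\right\}.
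$$
The diagonal action of $T$ is free, and $\Theta/T=\overline Y\cap Y^+$. Hence $H^j_{c,T}(\Theta)=H_c^{j+1}(Y^+)=0$.

The projection $\pi\colon\Theta\to\overline Y$ is proper. Its fibres are circles over $\overline Y_0$ and closed arcs elsewhere. This gives an equivariant exact triangle
$$
\Lambda_{\overline Y_0}[-2]\longrightarrow\Lambda_{\overline Y}\longrightarrow R\pi_*\Lambda_\Theta.
$$
It is the pull-back by $c$ of the same triangle on $\C$. On $\C$, the first arrow is a multiple of the Thom class, and its restriction to $0$ is the Euler class $w$ up to sign. So this arrow is the Thom class up to sign. The long exact sequence of cohomology with compact supports proves the lemma.
\end{proof}

\section{Absence of cylinders}\label{section:absence}

Theorems~\ref{theorem:main}~(I) and \ref{theorem:lct} will be deduced from the following criterion.

\begin{theorem}\label{theorem:criterion}
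Suppose that $\lambda\geqslant1$ and that the following conditions hold for every integer $\ell\geqslant1$.
\begin{itemize}
\item[(a)] $2\lfloor d\ell/2\rfloor(\lambda-1)>\iota\ell$.
\item[(b)] If $d\ell=2\nu+2$ is even, then each irreducible component of $D_\nu$ has codimension at least $(\iota+d)\ell-2$ in $\mathcal{J}_{\nu+1}$. On each component for which equality holds, $\varphi_\nu=0$ is a reduced irreducible divisor.
\end{itemize}
Then $V$ admits no nontrivial $\Ga$-action.
\end{theorem}

We assume these hypotheses in \S\S\ref{subsection:spaces}--\ref{subsection:cycle}.

\subsection{Spaces of Laurent polynomials}\label{subsection:spaces}

Put $s=t^{-1}$. For $g\in\C((s))$, let $\deg g$ be the largest exponent of $t$ that occurs in $g$. A triple $(m,p,q)$ is \emph{admissible} if $m\in\{\frac12,1,2,4,\ldots\}$, the integers $p$ and $q$ are positive multiples of $2m$, and $p\geqslant q+dm$. For such a triple, let $L$ be the space of vectors $\gamma=(\gamma_1,\ldots,\gamma_r)$ with
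$$
\gamma_i=\sum_{-p<j\leqslant ma_i}\gamma_{i,j}t^j.
$$
The group $G$ acts by $\gamma(t)\mapsto\gamma(\tau t)$. We use the notation of \S\ref{subsection:homology}. Let $c_k(\gamma)$ be the coefficient of $t^k$ in $f(\gamma)$. It is a function of weight $k$. Define
\begin{align*}
S&=\left\{\gamma\in L\ \middle|\ c_k(\gamma)=0\ \text{ for }-q<k\leqslant0\right\},\\
Y_j&=\left\{\gamma\in S\cap L^\circ\ \middle|\ c_k(\gamma)=0\ \text{ for }k>j\right\}\qquad(j=0,1,2).
\end{align*}
Thus $Y_1$ is the zero set of $c_2$ in $Y_2$, and $Y_0$ is the zero set of $c_1$ in $Y_1$. Put
$$
\kappa=rp-q.
$$
Fix a smooth point $x\in V$. The affine space $x+W$ consists of polynomial curves through $x$ and lies in $S$. Put $M=(x+W)\setminus\{x\}$.

\begin{lemma}\label{lemma:smooth}
The variety $S$ is smooth along $x+W$, and $x+W$ has codimension $\kappa$ in it.
\end{lemma}
\begin{proof}
Choose $i$ such that $f_i=\partial f/\partial z_i$ does not vanish at $x$. For $P\in x+W$, the polynomial $f_i(P)$ is nonzero, of some degree $e\in[0,dm]$. If $-q<k\leqslant0$, then $-p<k-e\leqslant0$. The Jacobian matrix at $P$ of the $q$ equations $c_k$ with respect to the $q$ coordinates $\gamma_{i,k-e}$ is triangular with nonzero diagonal. Finally, $x+W$ has codimension $rp$ in $L$.
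\end{proof}

The link of $M$ is a compact sphere. So the equivariant Thom class of $x+W$ in $S$ defines a class
$$
u\in\HH^{2\kappa}(S\cap L^\circ)
$$
supported on $M$. We denote its restrictions by the same letter.

Suppose that $m\geqslant1$. We mark by a prime the objects attached to the admissible triple $(m/2,p/2,q/2)$ and the same point $x$. The substitution $t\mapsto t^2$ gives identifications
\begin{equation}\label{equation:fixed}
S^\mu=S',\qquad M^\mu=M',\qquad Y_0^\mu=Y_1^\mu=Y_0',\qquad Y_2^\mu=Y_1'.
\end{equation}
Under them $c_1$ becomes zero and $c_2$ becomes $c_1'$. The action of $G$ on each left-hand side is the square of its action on the right-hand side. Let $\sq$ denote restriction of equivariant classes along the squaring homomorphism. It preserves fundamental classes and Thom classes, and it is compatible with the pairing. On $\mathbb{M}$ it is the substitution $w\mapsto2w$.

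By the Thom isomorphism, the equivariant cohomology of $S^\mu$ with supports in the affine space $x+W^\mu$ is freely generated over $\Lambda[w]$ by the Thom class. Therefore
\begin{equation}\label{equation:restriction}
u|_{S^\mu\cap L^\circ}\in\Lambda[w]\cdot\sq(u').
\end{equation}

\subsection{Deforming the equation}

Define the \emph{level} of $\gamma\in L^\circ$ as $\ell=\max_i(\deg\gamma_i)/a_i$. Then $0<\ell\leqslant m$.

\begin{lemma}\label{lemma:level}
Every point of $Y_1$ has integral level. In particular, $Y_1$ is empty for $m=\frac12$.
\end{lemma}
\begin{proof}
Let $\xi_0\ne0$ be the vector whose $i$-th entry is the coefficient of $t^{\ell a_i}$ in $\gamma_i$, and is zero if $\ell a_i\notin\mathbb{Z}$. Then $f(\xi_0)$ is the coefficient of $t^{d\ell}$ in $f(\gamma)$. Since $\ell a_i\geqslant1$ for some $i$ and $a_i<d$, we have $d\ell>1$. Hence $\xi_0\in V\setminus\{0\}$. This point is fixed by $\exp(2\pi\sqrt{-1}\,\ell)$ under the weighted action, so $\ell\in\mathbb{Z}$.
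\end{proof}

Fix an integer $\ell\in[1,m]$ and put $Q=d\ell+q$. To a point $\gamma$ of level $\ell$ attach $\xi=(s^{\ell a_i}\gamma_i)_i$. Since $p\geqslant Q$, this identifies the set of points of level $\ell$ with the product of $\mathcal{J}_Q$ and an affine space. This set has dimension $(\iota+d)\ell+rp$, and
$$
c_k(\gamma)=f(\xi)_{d\ell-k}.
$$
We stratify $Y_2$, and with it $Y_1$ and $Y_0$, first by decreasing level and then by increasing $\nu=\ord\nabla f(\xi)$. All points of level $\ell$ with $\nu\geqslant\lfloor d\ell/2\rfloor$ are put into one stratum, called \emph{deep}. Points of a nonintegral level are not subdivided; they do not lie in $Y_1$. Each stratum is open in the union of itself and the later ones. There are three kinds of strata of integral level.

\medskip
\textbf{Case 1.} $2\nu<d\ell-2$.

By Lemma~\ref{lemma:tower}, the stratum of $Y_2$ is an equivariant tower over $\{\varphi_\nu=0\}\times\A^2$. The coordinates on $\A^2$ are $c_1$ and $c_2$.

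\medskip
\textbf{Case 2.} $2\nu=d\ell-2$.

The stratum of $Y_2$ is an equivariant tower over $D_\nu\times\A^1$. Here $c_2=\varphi_\nu$, and $c_1$ is the coordinate on $\A^1$. Over a component of $D_\nu$ of codimension $k$, the stratum of $Y_0$ has dimension
\begin{equation}\label{equation:border}
(\iota+d)\ell+rp-k-(Q-2\nu)=\kappa+(\iota+d)\ell-2-k,
\end{equation}
or is empty. This number is at most $\kappa$ by (b).

\medskip
\textbf{Case 3.} The stratum is deep.

By Lemma~\ref{lemma:codim} and (a), the stratum of $Y_0$ has dimension at most
$$
\kappa+\iota\ell-2\lfloor d\ell/2\rfloor(\lambda-1)<\kappa.
$$
The stratum of $Y_1$ corresponds to a closed subset of $\mathcal{J}_Q$ that is stable under $\xi(s)\mapsto\xi(\tau s)$. Letting $\tau\to0$, we see that each of its components contains a constant jet, and hence meets $\{c_1=0\}$. So the stratum of $Y_1$ has dimension at most $\kappa$.

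\begin{lemma}\label{lemma:lift}
Let $Z\subset Y_0$ be an invariant subvariety with $\dim Z\geqslant\kappa$. Then there is a class $\beta\in\HH_{2\dim Z+4}(Y_2)$ with $c_1^!c_2^!\beta=[Z]$.
\end{lemma}
\begin{proof}
We show that the Gysin map $A^G_{j+2}(Y_2)\to A^G_j(Y_0)$ of equivariant Chow groups is surjective for $j\geqslant\kappa$. By the right exact localisation sequences, it suffices to do so for each stratum.

In Case~1, every class on the stratum of $Y_0$ is pulled back from $\{\varphi_\nu=0\}$ by \cite[Proposition~1.9]{Fu}. The pull-back of the same class to the stratum of $Y_2$ lifts it. In Case~3 the target group is zero.

In Case~2 the target group is zero for $j>\kappa$. For $j=\kappa$ it is generated by the components of dimension $\kappa$. By \eqref{equation:border} and (b), each of these is the scheme-theoretic zero locus of $(c_1,c_2)$ in the tower over $D\times\A^1$, for some component $D$ of $D_\nu$. The fundamental class of that tower is a lift.
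\end{proof}

\begin{lemma}\label{lemma:v}
There is a class $v\in\HH^{2\kappa-2}(Y_0)$ with $(c_1)_!v=u|_{Y_1}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:half-plane}, it is enough to show that $H_c^{2\kappa+1}$ of $Y_1\cap\{\mathrm{Re}\,c_1\geqslant0\}$ vanishes. This can be checked on each stratum. In Cases~1 and~2 we obtain a tower over the product of $\{\varphi_\nu=0\}$ and a closed half-plane. A closed half-plane has no cohomology with compact supports, so neither has the tower. In Case~3 we obtain a semialgebraic set of real dimension at most $2\kappa$.
\end{proof}

We fix such a class $v$ for each admissible triple.

\subsection{Parity}

\begin{theorem}\label{theorem:parity}
Let $Z\subset Y_0$ be an invariant subvariety.
\begin{enumerate}
\item Suppose that $\dim Z\geqslant\kappa$ and $Z^\mu\cap M=\varnothing$. Then every class $\beta$ as in Lemma~\ref{lemma:lift} satisfies $\langle u,\beta\rangle\in\Lambda[w,w^{-1}]/\Lambda[w]$.
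\item If $Z\cap M=\varnothing$, then $\langle v,[Z]\rangle\in2\Lambda w^{-1}\subset\mathbb{M}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We argue by induction on $m$. For $m=\frac12$ there is nothing to prove, by Lemma~\ref{lemma:level}. Let $m\geqslant1$, and assume (2) for the triple $(m/2,p/2,q/2)$.

To prove (1), invert $w$ in all homology groups and in $\mathbb{M}$. We must show that $\langle u,\beta\rangle$ becomes zero. By Lemma~\ref{lemma:localisation}, the class $\beta$ is now the push-forward of a class $\beta^\mu$ on $Y_2^\mu$, and
$$
[Z]=\sum_jb_j[Z_j],\qquad b_j\in\Lambda[w,w^{-1}],
$$
with invariant subvarieties $Z_j\subset Z^\mu$. The function $c_1$ vanishes on the fixed locus, so $c_1^!$ acts there as multiplication by $w$. Push-forward from $Y_0^\mu$ is injective once $w$ is inverted. Hence the equality $c_1^!c_2^!\beta=[Z]$ gives
$$
w\,c_2^!\beta^\mu=\sum_jb_j[Z_j]\qquad\text{on }Y_0^\mu.
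$$
By \eqref{equation:fixed}, \eqref{equation:restriction} and Lemma~\ref{lemma:v}, we have $u|_{Y_2^\mu}=b\cdot(c_2)_!\sq(v')$ for some $b\in\Lambda[w]$. Therefore
$$
\langle u,\beta\rangle=b\left\langle\sq(v'),c_2^!\beta^\mu\right\rangle=bw^{-1}\sum_jb_j\sq\left\langle v',[Z_j]\right\rangle.
$$
Each $Z_j$, regarded as a subvariety of $Y_0'$, is disjoint from $M'$. By induction, $\langle v',[Z_j]\rangle\in2\Lambda w^{-1}$. Since $\sq(2w^{-1})=w^{-1}$ is killed by $w$ in $\mathbb{M}$, every term of the sum vanishes once $w$ is inverted. This proves (1).

Now let $Z\cap M=\varnothing$, and return to $\mathbb{M}$ itself. By \eqref{equation:Gysin},
$$
w\langle v,[Z]\rangle=\langle u,[Z]\rangle=0.
$$
So $\langle v,[Z]\rangle\in\Lambda w^{-1}$. This element is also a rational multiple of $w^{\kappa-1-\dim Z}$, and hence it vanishes unless $\dim Z=\kappa$. In that case choose $\beta$ as in Lemma~\ref{lemma:lift}. By (1) we have $\langle u,\beta\rangle\in\Lambda w^{-2}$. Using \eqref{equation:Gysin} again, we obtain
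$$
\langle v,[Z]\rangle=\langle v,c_1^!c_2^!\beta\rangle=\langle u,c_2^!\beta\rangle=2w\langle u,\beta\rangle\in2\Lambda w^{-1}.
$$
This proves (2).
\end{proof}

\begin{corollary}\label{corollary:even}
Let $Z\subset Y_0$ be an invariant subvariety of dimension $\kappa+1$ with $Z^\mu\cap M=\varnothing$. Then $\langle u,[Z]\rangle\in2\Lambda w^{-1}$.
\end{corollary}
\begin{proof}
Take $\beta$ as in Lemma~\ref{lemma:lift}. Then $\langle u,[Z]\rangle=2w^2\langle u,\beta\rangle$, and $\langle u,\beta\rangle\in\Lambda w^{-3}$ by Theorem~\ref{theorem:parity}~(1).
\end{proof}

\subsection{The cycle of a cylinder}\label{subsection:cycle}

\begin{lemma}\label{lemma:cycle}
Suppose that $V$ admits a nontrivial $\Ga$-action. Then, for a suitable smooth point $x$ and a suitable admissible triple, there is an invariant subvariety $Z\subset Y_0$ with
$$
\dim Z=\kappa+1,\qquad Z^\mu\cap M=\varnothing,\qquad\langle u,[Z]\rangle=w^{-1}.
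$$
\end{lemma}
\begin{proof}
A local slice of the action gives a nonzero invariant $h\in\C[V]$ and an isomorphism
$$
\Phi\colon B\times\A^1\longrightarrow V\setminus\{h=0\}.
$$
The coordinate on $\A^1$ is a function $\rho\in\C[V]$, and $\C[B]=\C[g_1,\ldots,g_k,h^{-1}]$ for some invariants $g_1=h,g_2,\ldots,g_k$. After shrinking, $B$ is smooth of dimension $r-2$. We lift $\rho$ and the $g_j$ to polynomials on $\A^r$. Consider the set
$$
\mathcal{C}=\left\{\Phi(\delta,t\sigma)\ \middle|\ \delta\in B\left(\C[[s]]\right),\ \sigma\in\C[[s]]\right\}\subset\C((s))^r.
$$
For a polynomial $g$ and $\tilde\gamma\in\mathcal{C}$, the number $\deg g(\tilde\gamma)$ is at most the degree in $\rho$ of $g\circ\Phi\in\C[B][\rho]$. Choose a power of two $m\geqslant1$ that bounds these degrees for $g=z_1,\ldots,z_r$. Let $e$ be the largest of these degrees for the partial derivatives of $f$. Then $0\leqslant e\leqslant dm$. Choose $b\in B$ so that the curve $P(t)=\Phi(b,t)$ satisfies $\deg\nabla f(P)=e$, and put $x=P(0)$.

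Take an admissible triple $(m,p,q)$ with $q$ large, and put $p_0=q+e\leqslant p$. Let $\widetilde Z\subset L$ be the closure of the set of all $\gamma$ that are congruent modulo $s^{p_0}$ to an element of $\mathcal{C}$. The truncation of $\Phi(\delta,t\sigma)$ depends only on finite jets of $\delta$ and $\sigma$. These jets form an irreducible variety, so $\widetilde Z$ is irreducible. It is also $G$-invariant.

\medskip
\textbf{Step 1.} \emph{The intersection with $x+W$.}

Let $\gamma\equiv\tilde\gamma$ modulo $s^{p_0}$ with $\tilde\gamma\in\mathcal{C}$. Since $q$ is large, Taylor's formula gives
$$
\deg f(\gamma)\leqslant\max\{e-p_0,\ dm-2p_0\}=-q,\qquad\deg g_j(\gamma)\leqslant0,\qquad\deg\rho(\gamma)\leqslant1.
$$
These conditions say that certain coefficients vanish, so they hold on $\widetilde Z$. In particular $\widetilde Z\subset S$, and $Z=\widetilde Z\cap L^\circ$ lies in $Y_0$.

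Let $\gamma$ be a point of $x+W$, with values in any $\C$-algebra, that satisfies these conditions. Then $f(\gamma)=0$, $g_j(\gamma)=g_j(x)$ and $\rho(\gamma)=\tau t$ for some scalar $\tau$. Hence $\gamma=P(\tau t)$. Conversely, all the curves $P(\tau t)$ lie in $\widetilde Z$. So the \emph{scheme} $\widetilde Z\cap(x+W)$ is an affine line $\Gamma$, with coordinate $\tau$ of weight one. In particular, $Z^\mu\cap M=\varnothing$. Lemma~\ref{lemma:smooth} gives $\dim Z\leqslant\kappa+1$.

\medskip
\textbf{Step 2.} \emph{The dimension.}

Let $\eta_1,\ldots,\eta_{r-2}\in\C[t]^r$ be the images of a basis of $T_bB$ under the differential of $\Phi$ along $\{b\}\times\A^1$. Put $\eta_{r-1}=dP/dt$. In the hyperplane of $\C((s))^r$ annihilated by $\nabla f(P)$, consider the two lattices
$$
N_0=\bigoplus_{i=1}^{r-1}\C[[s]]\eta_i,\qquad N_1=\left\{\eta\in\C[[s]]^r\ \middle|\ \nabla f(P)\cdot\eta=0\right\}.
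$$
The polynomial vectors $\eta_1\wedge\cdots\wedge\eta_{r-1}$ and $\nabla f(P)$ are proportional, and neither has a zero on $\A^1$. So they differ by a constant factor, and the wedge product has degree $e$. The wedge product of a basis of $N_1$ has degree $0$, because $N_1$ is a direct summand of $\C[[s]]^r$. For large $q$ it follows that $s^{p_0}N_1\subset N_0$ and
$$
\dim N_0/s^{p_0}N_1=(r-1)p_0+e.
$$
Consider the map sending $(\delta,\sigma)$ to $\Phi(\delta,t\sigma)$ modulo $s^{p_0}$. Its differential at $(b,1)$ has image $(N_0\oplus\C\,t\eta_{r-1})/s^{p_0}N_1$. The remaining $r(p-p_0)$ coefficients of $\gamma$ are free. Therefore
$$
\dim Z\geqslant1+(r-1)p_0+e+r(p-p_0)=\kappa+1.
$$

\medskip
\textbf{Step 3.} \emph{The pairing.}

We have shown that $\widetilde Z$ meets $x+W$ properly in $S$ and that the intersection is the reduced curve $\Gamma$. The intersection multiplicity is one by \cite[Proposition~7.1]{Fu}. In the equivariant homology of $W$ we have $w[\Gamma]=[\mathrm{pt}]=\eu(W)$, because $\tau$ has weight one. Hence $\langle u,[Z]\rangle=w^{-1}$.
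\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
Since $1\notin2\Lambda$, the subvariety in Lemma~\ref{lemma:cycle} would contradict Corollary~\ref{corollary:even}.
\end{proof}

\subsection{Proofs of Theorems~\ref{theorem:lct} and \ref{theorem:main} (I)}

\begin{proof}[Proof of Theorem~\ref{theorem:lct}]
For every $\ell\geqslant1$ we have
$$
(d\ell-2)(\lambda-1)\geqslant\ell(d-2)(\lambda-1)>\iota\ell.
$$
This implies (a). If $d\ell=2\nu+2$, then \eqref{equation:Mustata} shows that $D_\nu$ has codimension at least $(d\ell-2)\lambda>(\iota+d)\ell-2$. So (b) holds as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main} (I)]
A del Pezzo variety of degree $1$, $2$ or $3$ is respectively a sextic in $\PP(1^n,2,3)$, a quartic in $\PP(1^{n+1},2)$ or a cubic in $\PP^{n+1}$. It avoids the singular points of the ambient space. This is due to Fujita; see \cite[Theorem~1.2]{KP}. Thus $V=\hat X$ belongs to our setting, with $\iota=n-1$. By Lemma~\ref{lemma:KPZ}, we must exclude $\Ga$-actions on $V$.

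For a smooth cubic, $\lambda=\infty$ and Theorem~\ref{theorem:lct} applies. In the other cases, Lemma~\ref{lemma:lambda} gives
\begin{equation}\label{equation:four}
4(\lambda-1)>2n-4\geqslant n-1=\iota.
\end{equation}
If $H^n=1$, then $d=6$ and Theorem~\ref{theorem:lct} applies again.

Let $H^n=2$, so that $d=4$. Condition (a) is \eqref{equation:four}. We check (b) with $\nu=2\ell-1$. The required codimension is $(n+3)\ell-2$. Every jet in $D_\nu$ is centred on one of the finitely many $\C^*$-orbits that form the singular locus of $V\setminus\{0\}$. Over such an orbit, $D_\nu$ is the product of $\C^*$ and a fibre.

\medskip
\textbf{Case 1.} $n\geqslant4$ and $\ell\geqslant2$.

By \eqref{equation:Mustata}, the codimension of $D_\nu$ is greater than $(2\ell-1)n$. This is at least $(n+3)\ell-2$, since $(n-3)\ell\geqslant n-2$.

\medskip
\textbf{Case 2.} $n\geqslant4$ and $\ell=1$.

The set $D_1$ consists of the jets $\xi_0+\xi_1s$ such that $\xi_0$ is a singular point and $\xi_1$ is not in the kernel of the Hessian at $\xi_0$. It has one component for each singular point of $X$. Its codimension is $n+1$, as required. The function $2\varphi_1$ is the Hessian form evaluated at $\xi_1$. This form has rank at least $n-1\geqslant3$, so its zero divisor is reduced and irreducible.

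\medskip
\textbf{Case 3.} $n=3$ and all singular points are of type $\mathrm{A}$.

At a singular point of $V\setminus\{0\}$ there are analytic coordinates $y_1,\ldots,y_5$ in which $f=y_1^2+y_2^2+y_3^2+y_4^k$, where $k\geqslant2$. The fibre of $D_\nu$ over this point is an open subset of the linear space of jets at the point with
$$
\ord y_1,\ \ord y_2,\ \ord y_3\geqslant\nu,\qquad\ord y_4\geqslant2\nu/k.
$$
The corresponding component of $D_\nu$ has codimension $3\nu+\lceil2\nu/k\rceil\geqslant6\ell-2$. On the fibre,
$$
\varphi_\nu=y_{1,\nu}^2+y_{2,\nu}^2+y_{3,\nu}^2+(y_4^k)_{2\nu},
$$
where $y_{i,\nu}$ is the coefficient of $s^\nu$ in $y_i$. This polynomial is irreducible.

\medskip
In all three cases (b) holds, and Theorem~\ref{theorem:criterion} completes the proof.
\end{proof}

\section{Construction of cylinders}\label{section:construction}

By Lemma~\ref{lemma:KPZ}, to construct a polar cylinder it suffices to find a nonzero locally nilpotent derivation of $R=\C[\hat X]$. It is even enough to find one on a localisation $R_g$. Indeed, such a derivation $\partial$ kills the unit $g$, and $g^N\partial$ preserves $R$ for large $N$.

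\subsection{Construction for high degrees}

\begin{lemma}\label{lemma:cubic}
The affine cone over an irreducible singular cubic in $\PP^{n+1}$, $n\geqslant2$, admits a nontrivial $\Ga$-action.
\end{lemma}
\begin{proof}
Place a singular point at $[1:0:\cdots:0]$. The equation becomes $z_0g_2+g_3=0$, where $g_i$ is a form of degree $i$ in $z_1,\ldots,z_{n+1}$. If $g_2=0$, take $\partial/\partial z_0$. Otherwise, the localisation of the coordinate ring at $g_2$ is $\C[z_1,\ldots,z_{n+1}]_{g_2}$. If $g_2$ is degenerate, it is killed by a nonzero constant vector field. If not, it is killed by a nonzero nilpotent element of its orthogonal Lie algebra, since $n+1\geqslant3$.
\end{proof}

\begin{theorem}\label{theorem:high}
Every del Pezzo variety of dimension $n\geqslant3$ and degree $k\geqslant4$ contains an $H$-polar cylinder.
\end{theorem}
\begin{proof}
The system $|H|$ embeds $X$ in $\PP^{n+k-2}$; see \cite[\S2.1]{KP}. The intersection of $n-1$ general members is a smooth elliptic normal curve $C$ in the smooth locus of $X$. Choose $O\in C$ and consider the subscheme $\Sigma=(k-3)O$ of $C$.

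The divisor $H|_C-\Sigma$ has degree $3$, so it is base-point-free and has three independent sections. Hence the linear forms vanishing on $\Sigma$ form a space of dimension $n+2$ and generate the ideal of $\Sigma$ in $X$. They define a morphism $\pi$ from the blow up of $X$ along $\Sigma$ to $\PP^{n+1}$.

The scheme $\Sigma$ is a local complete intersection of length $k-3$. Thus $(\pi^*\mathcal{O}(1))^n=k-(k-3)=3$. The image $X'$ of $\pi$ lies in no hyperplane, so $X'$ is a cubic and $\pi$ is birational onto it. The reduced exceptional divisor of the blow up is $\PP^{n-1}$, and $\pi$ embeds it as a linear subspace $E\subset X'$.

Write the equation of $X'$ as $l_1q_1+l_2q_2=0$, where $E=\{l_1=l_2=0\}$. Since $\dim E\geqslant2$, the quadrics $q_1$ and $q_2$ have a common zero on $E$. It is a singular point of $X'$, and we use it in the proof of Lemma~\ref{lemma:cubic}. If $g_2\ne0$, put $g=g_2$. This form vanishes on $E$, which is a union of lines through the singular point. If $g_2=0$, let $g$ be the product of $l_1$ and a nonzero partial derivative of $g_3$. Then $g$ does not involve $z_0$.

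Let $R'\subset R$ be the homogeneous coordinate ring of $X'$. In both cases $R'_g$ has a nonzero locally nilpotent derivation, and $X'\setminus\{g=0\}$ is smooth and disjoint from $E$. The preimage of this open set under $\pi$ is the affine variety $X\setminus\{g=0\}$. A proper birational morphism from an affine variety to a smooth variety is an isomorphism. It also identifies $\mathcal{O}(1)$ with $\mathcal{O}(H)$. Therefore $R_g=R'_g$.
\end{proof}

\subsection{Construction for degree two}

\begin{lemma}\label{lemma:double-solid}
Let $X$ be a del Pezzo threefold of degree $2$ with a singular point that is not of type $\mathrm{A}$. Then $X$ contains an $H$-polar cylinder.
\end{lemma}
\begin{proof}
In suitable coordinates, $X$ is given by
$$
y^2=z_0^2g_2+z_0g_3+g_4,
$$
where $g_i$ is a form of degree $i$ in $z_1,z_2,z_3$. An isolated hypersurface singularity whose Hessian has corank at most one is of type $\mathrm{A}$. So $g_2$ has rank at most one.

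Suppose that $g_2=z_1^2$. Put $y'=y-z_0z_1$ and $g=2y'z_1-g_3$. The equation becomes $z_0g=g_4-y'^2$, and hence $R_g=\C[y',z_1,z_2,z_3]_g$. The triangular derivation
$$
2z_1\frac{\partial}{\partial z_2}+\frac{\partial g_3}{\partial z_2}\,\frac{\partial}{\partial y'}
$$
kills $g$, so it is locally nilpotent on $R_g$.

If $g_2=0$ and $g_3\ne0$, take $\partial/\partial y$ on $R_{g_3}=\C[y,z_1,z_2,z_3]_{g_3}$. If $g_2=g_3=0$, take $\partial/\partial z_0$.
\end{proof}

Lemmas~\ref{lemma:cubic} and \ref{lemma:double-solid} and Theorem~\ref{theorem:high} prove Theorem~\ref{theorem:main}~(II).

\begin{proof}[Proof of Corollary~\ref{corollary:hypersurfaces}]
Here $\iota=n+2-d$, so Theorem~\ref{theorem:lct} applies when $\lambda\geqslant1$ and $\lambda>n/(d-2)$. These inequalities hold if $X$ is smooth. By Lemma~\ref{lemma:lambda}, they also hold if $d\geqslant4$ and the singularities are simple, and under the assumption of (2). Singular cubics are covered by Lemma~\ref{lemma:cubic}.
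\end{proof}

\begin{remark}
The constructions of this section do not require the singularities to be simple. Hence the classification is complete for all terminal del Pezzo threefolds of degree at least $2$. Those without an anticanonical polar cylinder are the smooth cubics and the quartic double solids with at most singularities of type $\mathrm{A}$. We do not settle the case of threefolds of degree $1$ with a non-simple terminal point.
\end{remark}

\end{document}
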